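\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\begin{document}
\title[Gekeler's product formula]{Gekeler's product formula for arbitrary isogeny classes of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekeler showed that the number of elliptic curves over $\F_p$ with given trace of Frobenius is a product of local densities of random matrices. Achter, Altu\u{g}, Garcia and Gordon extended this to principally polarized abelian varieties with commutative endomorphism ring which are ordinary or defined over the prime field. We prove a product formula for every isogeny class over every finite field.

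For noncommutative endomorphism rings the archimedean density is zero. The correct local factors turn out to be the leading coefficients of oscillatory integrals against the local distributions of characteristic polynomials. We also determine the correction terms that appear in higher dimension, and give a simple criterion for their vanishing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we express the number of principally polarized abelian varieties in an isogeny class over a finite field through random matrices, with no restriction on the isogeny class or on the field.

Let $q=p^r$, and let $A_0$ be an abelian variety of dimension $g$ over $\F_q$. Its Frobenius has characteristic polynomial $T^gh(T+q/T)$ for a monic $h=h_{A_0}\in\Z[T]$ of degree $g$ with roots in $[-2\sqrt q,2\sqrt q]$, and $h$ determines the isogeny class, \cite{Tate}. We want to compute
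\[
N(h)=\sum_{(A,\lambda):\ h_A=h}\frac1{|\Aut(A,\lambda)|}\ ,
\]
where $(A,\lambda)$ runs over isomorphism classes of principally polarized abelian varieties over $\F_q$.

For each place $v$ of $\Q$, there is a compact space $\Omega_v$ of possible Frobenius operators. Let $W=W(\F_q)$, with Frobenius $\sigma$, and let $\langle\cdot,\cdot\rangle$ be the standard alternating form in $2g$ variables.
\begin{itemize}
\item For $\ell\neq p$, let $\Omega_\ell$ be the set of $x\in\mathrm{GSp}_{2g}(\Z_\ell)$ with multiplier $q$, and put $\pi_x=x$.
\item Let $\Omega_p$ be the set of $\sigma$-semilinear endomorphisms $x$ of $W^{2g}$ such that $\langle xu,xu'\rangle=p\,\sigma\langle u,u'\rangle$, and put $\pi_x=x^r$.
\item Let $\Omega_\infty=\sqrt q\cdot\mathrm{USp}(2g)$, and put $\pi_x=x$.
\end{itemize}
Each $\Omega_v$ is a double coset under a compact symplectic group, so it has a natural probability measure. At $p$, this is the model of random polarized Dieudonn\'e modules of Cais, Ellenberg and Zureick-Brown, \cite{CEZB}. Write $\det(T-\pi_x)=T^gh_x(T+q/T)$, and let $\rho_v$ be the distribution of $h_x$. It is a probability measure on the space $\Q_v^g$ of monic polynomials of degree $g$.

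Pretending that Frobenius is equidistributed and independent at all places, one would guess that $N(h)$ is proportional to the product of the densities of the $\rho_v$ at $h$. Gekeler, \cite{Gekeler}, discovered that for elliptic curves over prime fields such a guess is exactly right. Achter and Gordon, \cite{AG}, explained this using orbital integrals, and treated ordinary elliptic curves over all finite fields. Special ordinary classes of higher dimension were studied in \cite{AW} and \cite{GW}. The most general result known to us is Theorem A of Achter, Altu\u{g}, Garcia and Gordon, \cite{AAGG}. It assumes that $\End(A_0)$ is commutative, and that $A_0$ is ordinary or $q=p$. It counts a single polarized isogeny class, using densities of conjugacy classes in place of characteristic polynomials.

We remove both assumptions. Write
\[
h=h_0\cdot h_1^{n_1}\cdots h_s^{n_s}\ ,
\]
where $h_1,\ldots,h_s$ are distinct monic irreducible polynomials prime to $T^2-4q$, and where $h_0=(T-2\sqrt q)^{n_+}(T+2\sqrt q)^{n_-}$. For $J\subset\{1,\ldots,s\}$, define the nonzero integer
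\[
\Delta_J=\prod_{j\in J}\ \prod_{h_j(a)=0}(a^2-4q)^{n_j}\ .
\]
We call $h$ \emph{exceptional} if $\Delta_J$ is a square for some nonempty $J$. Finally, put
\[
\beta=(1+q)(1+q^2)\cdots(1+q^g)\ .
\]
All products over primes are taken in increasing order. We begin with the case in which the naive guess makes sense.

\begin{thm}\label{Thm1}
Assume that $\End(A_0)$ is commutative. Then each $\rho_v$ has a continuous density $\nu_v$ near $h$. If $h$ is not exceptional, then
\[
N(h)=\beta\prod_v\nu_v(h)\ .
\]
In particular, this holds if $A_0$ is also simple of odd dimension.
\end{thm}

Here $q$ and the Newton polygon are arbitrary. Explicitly, for every prime $\ell$, including $\ell=p$, we have $\nu_\ell(h)=\lim_n\ell^{ng}\,\mathrm{Prob}(h_x\equiv h\bmod\ell^n)$. By the Weyl integration formula,
\[
\nu_\infty(h)=(2\pi)^{-g}q^{-g(g+1)/2}\prod_{i<j}|a_i-a_j|\prod_i\sqrt{4q-a_i^2}\ ,
\]
where the $a_i$ are the roots of $h$.

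The last formula shows that $\nu_\infty(h)=0$ as soon as $\End(A_0)$ is not commutative. So the values of the densities cannot compute $N(h)$ in this case. Our main observation is that their singularities do. Choose $P\in\Q[T]$ with derivative $m=h_1\cdots h_s$. For a monic polynomial $\tilde h$ of degree $g$ put
\[
\Phi(\tilde h)=\sum_{\tilde h(a)=0}P(a)-\sum_{h(a)=0}P(a)\ ,
\]
counting roots with multiplicity. This is a polynomial over $\Q$ in the coefficients of $\tilde h$. Let
\[
d=\sum_{j=1}^sn_j^2\deg h_j+n_+(2n_++1)+n_-(2n_-+1)\ ,
\]
and let $\psi=\prod_v\psi_v$ be the standard character of $\mathbb{A}/\Q$.

\begin{thm}\label{Thm2}
Let $A_0$ be arbitrary.

{\rm (a)} Let $\chi$ be a smooth function on $\Q_v^g$ which is $1$ near $h$ and has sufficiently small support. Then the limit
\[
\mu_v(h)=\lim_{t\in\Q_v,\ |t|_v\to\infty}|t|_v^d\int\chi(\tilde h)\,\psi_v\big(t^2\Phi(\tilde h)\big)\,d\rho_v(\tilde h)
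\]
exists and is independent of $\chi$.

{\rm (b)} If $h$ is not exceptional, then $N(h)=\beta\prod_v\mu_v(h)$.
\end{thm}

For example, the Eichler--Deuring mass $(p-1)/24$ is obtained from the behaviour of the local trace distributions at the endpoint $2\sqrt q$; see Section \ref{Examples}.

For exceptional $h$ there are further terms, in which the random operators are counted with signs. The general formula also allows local conditions on $A$, such as the group structure of $A(\F_q)$ or the Ekedahl--Oort type. For elliptic curves, such refinements are found in \cite{DKS}. A \emph{weight} $w$ is a family of locally constant functions $w_v$ on $\Omega_v$ for $v$ finite, almost all equal to $1$, which are invariant under conjugation by the similitudes of the lattice with multiplier in $\Z_v^\times$. We put $w_\infty=1$. Evaluating the $w_v$ on the Tate and Dieudonn\'e modules of $(A,\lambda)$ and taking the product gives a number $w(A,\lambda)$.

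\begin{thm}\label{Thm3}
Let $A_0$ be arbitrary and let $w$ be a weight. With the local factors $\mu_v(h,J,w)$ of Definition \ref{DefMu}, we have
\[
\sum_{(A,\lambda):\ h_A=h}\frac{w(A,\lambda)}{|\Aut(A,\lambda)|}=\beta\sum_J\prod_v\mu_v(h,J,w)\ ,
\]
where $J$ runs over the subsets of $\{1,\ldots,s\}$ for which $\Delta_J$ is a square. Moreover, $\mu_v(h,\emptyset,1)=\mu_v(h)$.
\end{thm}

The terms with $J\neq\emptyset$ are of endoscopic nature. They are defined on $\Omega_v$, and we do not express them through $\rho_v$ alone. They cannot be omitted, even in Theorem \ref{Thm1}.

The global part of the proof is the Langlands--Kottwitz method, \cite{KottwitzAnnArbor}, \cite{KottwitzPoints}, which we carry out for the symplectic group instead of the similitude group. At $p$, we follow \cite{Scholze}, Sections 2 and 4, in treating a function of $p$-divisible groups over $\F_q$ as a test function on a double coset, whose twisted orbital integrals count quasi-isogenies. The relation between densities and regular orbital integrals is that of \cite{FLN} and \cite{AG}. Given these ideas, Theorem \ref{Thm1} is not difficult.

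The new step is local. We show that $x\mapsto\Phi(h_x)$ is a Morse--Bott function whose critical points above $h$ are exactly the operators with $\pi_x$ semisimple. Stationary phase therefore isolates the semisimple orbital integrals, twisted or not, from the unipotent contributions which obscure them in the densities. The normal Hessians at the various places are the localizations of one quadratic form on the skew-adjoint endomorphisms of the abelian variety. Hence the Gauss sums produced by stationary phase cancel, by Weil's product formula. Singular orbital integrals are classically recovered from regular ones through Harish-Chandra's limit formula or through germ expansions, \cite{Rogawski}. We need neither of these, and no fundamental lemma.

Section 2 determines the critical points and the Hessian, and Section 3 evaluates the oscillatory integrals. Section 4 classifies polarizations and defines the signs. Theorems \ref{Thm2} and \ref{Thm3} are proved in Section 5, and Theorem \ref{Thm1} in Section 6. Section 7 contains two examples.

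{\bf Notation.} We put $L=W[1/p]$. On a $p$-adic manifold, smooth means locally constant. The Haar measure on $\Q_v$ is self-dual for $\psi_v$, and $(\cdot,\cdot)_v$ is the Hilbert symbol. We write $r_p=r$ and $\beta_p=\beta$, and $r_v=\beta_v=1$ for $v\neq p$.

\section{The phase function}

We define groups $K_v\subset G_v$ and a set $X_v\supset\Omega_v$ as follows.
\begin{itemize}
\item For $\ell\neq p$, let $K_\ell=\Sp_{2g}(\Z_\ell)$ and $G_\ell=\Sp_{2g}(\Q_\ell)$. Let $X_\ell$ be the set of similitudes of $\Q_\ell^{2g}$ with multiplier $q$.
\item Let $K_p=\Sp_{2g}(W)$ and $G_p=\Sp_{2g}(L)$. Let $X_p$ be the set of $\sigma$-semilinear endomorphisms of $L^{2g}$ with $\langle xu,xu'\rangle=p\,\sigma\langle u,u'\rangle$.
\item Let $K_\infty=G_\infty=\mathrm{USp}(2g)$ and $X_\infty=\Omega_\infty$.
\end{itemize}
The definitions of $\pi_x$ and $h_x$ extend to $X_v$. At $p$, the coefficients of $h_x$ lie in $\Q_p$ because $\pi_x$ commutes with $x$. We view $G_v$ as a Lie group over $\Q_v$, with Lie algebra $\mathfrak g_v$.

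The set $X_v$ is a torsor under $G_v$ on both sides. The Haar measure with $\vol(K_v)=1$ gives a measure $dx$ on $X_v$, invariant under left and right translation. By the theory of elementary divisors,
\[
\Omega_p=K_p\,\mathrm{diag}(p,\ldots,p,1,\ldots,1)\,K_p\,\sigma\ ,
\]
and $x\mapsto xW^{2g}/pW^{2g}$ identifies $\Omega_p/K_p$ with the set of Lagrangian subspaces of $\F_q^{2g}$. Hence $\vol(\Omega_v)=\beta_v$ for all $v$.

For $x\in X_v$, the adjoint of $\pi_x$ is $\bar\pi_x=q\pi_x^{-1}$. The operator $S_x=\pi_x+\bar\pi_x$ has characteristic polynomial $h_x^2$. Therefore the function $\Phi_v(x)=\Phi(h_x)$ equals $\frac12\tr P(S_x)$ up to a constant. Let
\[
C_v=\{x\in X_v\mid h_x=h,\ \pi_x\text{ is semisimple}\}\ .
\]

\begin{lem}\label{Critical}
{\rm (i)} Let $R\in\Q_v[T]$. The differential of $y\mapsto\tr R(S_y)$ vanishes at $x$ if and only if $R'(S_x)(\pi_x-\bar\pi_x)=0$.

{\rm (ii)} The map $x\mapsto h_x$ takes only finitely many values on the critical locus of $\Phi_v$. The critical points with $h_x=h$ are exactly the points of $C_v$.
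\end{lem}

\begin{proof}
The operator $Y=R'(S_x)(\pi_x-\bar\pi_x)$ lies in $\mathfrak g_v$ and commutes with $x$. Replace $x$ by $e^\xi x$ with $\xi\in\mathfrak g_v$. To first order, $\pi_x$ changes by $\eta\pi_x$, where $\eta=\sum_{i=0}^{r_v-1}x^i\xi x^{-i}$. So $S_x$ changes by $\eta\pi_x-\bar\pi_x\eta$, and $\tr R(S_x)$ changes by $\tr(Y\eta)$. This equals $\tr(Y\xi)$ if $v\neq p$, and $\tr_{L/\Q_p}\tr(Y\xi)$ if $v=p$. These pairings on $\mathfrak g_v$ are nondegenerate, which gives (i).

By (i), the point $x$ is critical for $\Phi_v$ if and only if $\pi_x$ is killed by the polynomial $T^{\deg m}m(T+q/T)(T^2-q)$. This polynomial has simple roots, because $m$ is squarefree and prime to $T^2-4q$. Its roots include all roots of $T^gh(T+q/T)$. Part (ii) follows.
\end{proof}

Fix $x\in C_v$. Let $I_x\subset G_v$ be its centralizer, with Lie algebra $\mathfrak i_x$. Let $\mathfrak c$ be the centralizer of $\pi_x$ in $\mathfrak g_v$. Over an algebraic closure, $\mathfrak c$ is the product of $\mathfrak{sp}_{2n_+}$, $\mathfrak{sp}_{2n_-}$, and one copy of $\mathfrak{gl}_{n_j}$ for each root of each $h_j$. So it has dimension $d$ (over $L$, if $v=p$).

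For $v\neq p$ we have $\mathfrak i_x=\mathfrak c$. For $v=p$, the operator $\Ad x$ defines a semilinear action of $\mathrm{Gal}(L/\Q_p)$ on $\mathfrak c$, so $\mathfrak c=\mathfrak i_x\otimes_{\Q_p}L$. Thus $\dim_{\Q_v}\mathfrak i_x=d$ in all cases. Put
\[
D=\det(1-\Ad\pi_x\mid\mathfrak g_v/\mathfrak c)\ ,
\]
the determinant being taken over $L$ if $v=p$. This is a Galois invariant expression in the eigenvalues of $\pi_x$. Hence $D\in\Q^\times$, and $D$ depends only on $h$.

\begin{lem}\label{Jacobian}
The $\Q_v$-linear map $\Ad x$ is semisimple, and
\[
\det\nolimits_{\Q_v}(1-\Ad x\mid\mathfrak g_v/\mathfrak i_x)=r_v^dD\ .
\]
\end{lem}

\begin{proof}
The first claim holds because $(\Ad x)^{r_v}=\Ad\pi_x$. The second needs proof only at $p$. For a $\sigma$-semilinear endomorphism $\phi$ of a finite-dimensional $L$-vector space, we have $\det_{\Q_p}(1-\phi)=\det_L(1-\phi^r)$: after extending scalars to $L$, the map $\phi$ permutes $r$ blocks cyclically. So $\mathfrak g_p/\mathfrak c$ contributes $D$. On $\mathfrak c/\mathfrak i_x=\mathfrak i_x\otimes(L/\Q_p)$, the map $\Ad x$ is $1\otimes\sigma$. This contributes $\prod_{\zeta^r=1,\,\zeta\neq1}(1-\zeta)^d=r^d$.
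\end{proof}

Consider the polynomial $Z(T)=Tm(T)+(T^2-4q)m'(T)$, and define
\[
Q_x(\xi)=\tfrac14\tr\big(Z(S_x)\xi^2\big)\ ,\qquad\xi\in\mathfrak i_x\ .
\]

\begin{lem}\label{Hessian}
This is a nondegenerate $\Q_v$-valued quadratic form, and for $\xi\in\mathfrak i_x$ near $0$,
\[
\Phi_v(e^\xi x)=r_v^2Q_x(\xi)+O(|\xi|^3)\ .
\]
\end{lem}

\begin{proof}
At $p$, the trace lies in $\Q_p$ since the operator commutes with $x$. The polynomial $Z$ vanishes neither at a root of $m$ nor at $\pm2\sqrt q$. So $Z(S_x)$ is invertible. It is self-adjoint, and commutes with $x$ and with $\mathfrak i_x$, so multiplication by it is an automorphism of $\mathfrak i_x$. The trace form is nondegenerate on $\mathfrak c$ because $\pi_x$ is semisimple, hence also on $\mathfrak i_x$. This proves that $Q_x$ is nondegenerate.

Put $\eta=r_v\xi$. Replacing $x$ by $e^\xi x$ replaces $\pi_x$ by $e^\eta\pi_x$, and so replaces $S_x$ by
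\[
S_x+\eta(\pi_x-\bar\pi_x)+\tfrac12\eta^2S_x+O(|\xi|^3)\ .
\]
All these operators commute. Now expand $\frac12\tr P$ by Taylor's formula, using $m(S_x)(\pi_x-\bar\pi_x)=0$ and $(\pi_x-\bar\pi_x)^2=S_x^2-4q$.
\end{proof}

\section{Stationary phase and orbital integrals}

We recall two facts from \cite{Weil}. Let $Q$ be a nondegenerate quadratic form on a $\Q_v$-vector space of dimension $d$, and let $B(\xi,\eta)=Q(\xi+\eta)-Q(\xi)-Q(\eta)$. Let $d\xi$ be the measure which is self-dual for $\psi_v\circ B$. In coordinates, it is $|\det B|_v^{1/2}$ times the standard measure. First, there is a root of unity $\gamma_v(Q)$, the Weil index, such that
\begin{equation}\label{Gauss}
\lim_{|t|_v\to\infty}|t|_v^d\int\phi(\xi)\psi_v\big(t^2Q(\xi)\big)\,d\xi=\gamma_v(Q)\phi(0)
\end{equation}
for all smooth compactly supported $\phi$. Second, if $Q$ is defined over $\Q$, then $\gamma_v(Q)=1$ for almost all $v$, and
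\begin{equation}\label{WeilProduct}
\prod_v\gamma_v(Q)=1\ .
\end{equation}

For $x\in C_v$, we give $I_x$ the Haar measure corresponding to the self-dual measure of $Q_x$, and put
\[
O_x(\varphi)=\int_{G_v/I_x}\varphi(yxy^{-1})\,dy\ .
\]
At $p$, this is a twisted orbital integral. We call $\varphi\in C_c^\infty(X_v)$ \emph{adapted} if all critical points of $\Phi_v$ in its support lie in $C_v$.

\begin{prop}\label{Stationary}
The $G_v$-conjugacy classes in $C_v$ are open and closed in $C_v$. If $\varphi$ is adapted, then
\[
\lim_{|t|_v\to\infty}|t|_v^d\int_{X_v}\varphi(x)\psi_v\big(t^2\Phi_v(x)\big)\,dx=|D|_v\sum_{x\in C_v/G_v}\gamma_v(Q_x)O_x(\varphi)\ .
\]
\end{prop}

\begin{proof}
Let $x\in C_v$ and $\mathfrak n=(1-\Ad x)\mathfrak g_v$. By Lemma \ref{Jacobian}, we have $\mathfrak g_v=\mathfrak n\oplus\mathfrak i_x$, and
\[
\mathfrak n\times\mathfrak i_x\longrightarrow X_v\ ,\qquad(\eta,\xi)\longmapsto e^\eta e^\xi xe^{-\eta}
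\]
is a chart near $(0,0)$, with Jacobian $r_v^dD$ at the origin. In this chart $\Phi_v$ is independent of $\eta$. By Lemma \ref{Hessian}, it has a nondegenerate critical point at $\xi=0$, with critical value $0$. So near $x$, the set $C_v$ is given by $\xi=0$ and lies in the class of $x$. This proves the first claim. As $C_v$ is closed in $X_v$, only finitely many classes meet the support of $\varphi$.

By a partition of unity, we may assume that $\varphi$ has small support. If the support contains no critical point, then the integral vanishes for large $|t|_v$ when $v$ is finite, and decays faster than any power when $v=\infty$. Otherwise we work in a chart as above. By the analytic Morse lemma, a change of the variable $\xi$ with identity differential turns $\Phi_v$ into $Q_x(r_v\xi)$. Applying \eqref{Gauss} in the variable $\xi$, we see that the limit exists and is the integral of $\varphi$ against a measure on $C_v$ with continuous density in $\eta$.

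Since $dx$ and $\Phi_v$ are invariant under conjugation, so is this measure. On the class of $x$, it is thus a multiple of the quotient measure on $G_v/I_x$. Comparing densities at $\eta=0$, we find that the multiple is
\[
|r_v^dD|_v\cdot|r_v|_v^{-d}\gamma_v(Q_x)=|D|_v\gamma_v(Q_x)\ .\qedhere
\]
\end{proof}

If $\chi$ has small support, then $\varphi(x)=\beta_v^{-1}1_{\Omega_v}(x)\chi(h_x)$ is adapted, by Lemma \ref{Critical} (ii). Its restriction to $C_v$ does not depend on $\chi$. This proves part (a) of Theorem \ref{Thm2}.

\section{Polarizations in an isogeny class}

For an abelian variety $A$ over $\F_q$, let $T_\ell A$ be its Tate module for $\ell\neq p$, and let $T_pA=H^1_{\mathrm{cris}}(A^\vee/W)$ be its covariant Dieudonn\'e module. Put $V_vA=T_vA\otimes\Q$. These come with Frobenius operators. We fix trivializations of the $\Z_\ell(1)$. Then a $\Q$-polarization, that is, a positive rational multiple of a polarization, gives an alternating form on each $V_vA$. If $h_A=h$, then Frobenius written in a symplectic basis is an element of $C_v$, and the operator $S_x$ is induced by $\pi_A+q/\pi_A$.

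Fix a polarization $\lambda_0$ of $A_0$. Let $E=\End(A_0)\otimes\Q$, with Rosati involution $\dagger$. We use the following theorems of Tate, \cite{Tate}, \cite{WM}. For finite $v$, the algebra $E\otimes\Q_v$ is the commutant of Frobenius on $V_vA_0$. Moreover $E=E_0\times E_1\times\cdots\times E_s$. For $j\geq1$, the algebra $E_j$ is central simple of degree $n_j$ over the CM field
\[
M_j=M_j^+\big(\sqrt{a_j^2-4q}\big)\ ,\qquad M_j^+=\Q(a_j)\ ,\qquad h_j(a_j)=0\ .
\]
The centre of $E_0$ is totally real, and $E_0\otimes\R\cong M_{n_+}(\mathbb H)\times M_{n_-}(\mathbb H)$.

For a $\Q$-polarization $\lambda$ of $A_0$, let $I_\lambda$ be the unitary group over $\Q$ of $E$ with the Rosati involution of $\lambda$. It is the product of a simply connected group coming from $E_0$, and of the restrictions of scalars of $s$ unitary groups attached to the extensions $M_j/M_j^+$. For finite $v$, let $x_v(\lambda)\in C_v/G_v$ be the class of Frobenius. The set $C_\infty$ is a single class, which we call $x_\infty(\lambda)$.

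\begin{lem}\label{GlobalForm}
There is a quadratic form $Q_\lambda$ over $\Q$ on $\mathrm{Lie}\,I_\lambda$ such that $(I_\lambda(\Q_v),Q_\lambda)\cong(I_x,Q_x)$ for all places $v$, where $x=x_v(\lambda)$.
\end{lem}

\begin{proof}
The trace of an element of $E$ on $V_vA_0$ is rational and independent of the finite place $v$. Put $Q_\lambda(\xi)=\frac14\tr(Z(\pi+q/\pi)\xi^2)$, where $\pi=\pi_{A_0}$. For finite $v$, the claim is then Tate's theorem.

The Rosati involution is positive. So $E\otimes\R$ is the product of $M_{n_\pm}(\mathbb H)$ and of one copy of $M_{n_j}(\mathbb C)$ for each root of each $h_j$, with the standard involutions. Embed this product block-diagonally into $M_g(\mathbb H)\subset M_{2g}(\mathbb C)$. The embedding preserves traces and involutions. It sends $\pi$ to a point of $C_\infty$, and its image is the commutant of that point in $M_g(\mathbb H)$. This gives the claim at $\infty$.
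\end{proof}

The $\Q$-polarizations of $A_0$ are the $\lambda_0b$ with $b=b^\dagger\in E$ positive definite. Let $\mathcal P$ be the set of these, modulo $b\sim u^\dagger bu$ for $u\in E^\times$. With $I=I_{\lambda_0}$, we have
\[
\mathcal P=\ker\big(H^1(\Q,I)\longrightarrow H^1(\R,I)\big)\ .
\]
Similarly, $H^1(\Q_v,I)$ is the set of invertible $b=b^\dagger\in E\otimes\Q_v$ modulo the same relation.

\begin{lem}
For finite $v$, there is a natural bijection $H^1(\Q_v,I)\cong C_v/G_v$. It sends the image of $\lambda\in\mathcal P$ to $x_v(\lambda)$.
\end{lem}

\begin{proof}
A class in $C_v$ is an isomorphism class of spaces with an operator $x$ and a compatible nondegenerate alternating form. If we forget the form, any such space is isomorphic to $V_vA_0$. For $v\neq p$ this is clear from semisimplicity. For $v=p$, the space is a module over a cyclic algebra of degree $r$ over $\Q_p[\pi_x]$, so it is determined by the characteristic polynomial of $\pi_x$. Finally, the compatible nondegenerate alternating forms on $V_vA_0$ are the forms $\langle\cdot,b\,\cdot\rangle_{\lambda_0}$ with $b=b^\dagger$ invertible in $E\otimes\Q_v$.
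\end{proof}

For finite $v$ and $1\leq j\leq s$, define a function $\kappa_{v,j}:C_v/G_v\to\{\pm1\}$ by
\[
\kappa_{v,j}(b)=\prod_{\mathfrak p\mid v}\big(\Nrd b_j\,,\,a_j^2-4q\big)_{\mathfrak p}\ ,
\]
where $b_j$ is the component of $b$ in $E_j\otimes\Q_v$, and $\mathfrak p$ runs over places of $M_j^+$. Put $\kappa_{\infty,j}=1$ and $\kappa_{v,J}=\prod_{j\in J}\kappa_{v,j}$. We need the classification of hermitian forms over number fields, due to Landherr and Kneser, in the following form.

\begin{prop}\label{Hasse}
The map $\lambda\mapsto(x_v(\lambda))_{v<\infty}$ is a bijection from $\mathcal P$ onto the set of families $(x_v)$, with $x_v=x_v(\lambda_0)$ for almost all $v$, such that $\prod_v\kappa_{v,j}(x_v)=1$ for all $j$.
\end{prop}

\begin{proof}
The derived group of $I_\lambda$ is simply connected. The reduced norm identifies the quotient with the product of the norm one tori of the $M_j/M_j^+$, which satisfies the Hasse principle. Hence so does $I_\lambda$, cf.\ \cite{KottwitzPoints}, Section 7, and this gives injectivity. The image is described by the exact sequence
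\[
H^1(\Q,I)\longrightarrow\bigoplus_vH^1(\Q_v,I)\longrightarrow\{\pm1\}^s
\]
of \cite{KottwitzSingular}, Proposition 2.6, in which the last map is the product of the norm residue symbols.
\end{proof}

\begin{definition}\label{DefMu}
Let $\varphi$ be an adapted function supported in $\Omega_v$ which equals $\kappa_{v,J}w_v$ on $C_v\cap\Omega_v$. We put
\[
\mu_v(h,J,w)=\lim_{|t|_v\to\infty}\frac{|t|_v^d}{\vol(\Omega_v)}\int_{\Omega_v}\varphi(x)\psi_v\big(t^2\Phi(h_x)\big)\,dx\ .
\]
\end{definition}

Such a $\varphi$ exists by Lemma \ref{Critical} (ii) and the first part of Proposition \ref{Stationary}. For $x\in C_v/G_v$, abbreviate
\[
\theta_v(x)=|D|_v\,\gamma_v(Q_x)\,O_x(w_v1_{\Omega_v})\ .
\]
Then Proposition \ref{Stationary} gives
\begin{equation}\label{MuTheta}
\beta_v\,\mu_v(h,J,w)=\sum_{x\in C_v/G_v}\kappa_{v,J}(x)\theta_v(x)\ .
\end{equation}
So the definition does not depend on $\varphi$, and $\mu_v(h,\emptyset,1)=\mu_v(h)$. Changing $\lambda_0$ multiplies the $\mu_v(h,J,w)$ by signs whose product is $1$.

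\begin{lem}\label{Vanishing}
If $\Delta_J$ is not a square, then $\mu_v(h,J,w)=0$ for some finite $v$.
\end{lem}

\begin{proof}
The quadratic field $\Q(\sqrt{\Delta_J})$ ramifies at some finite place $v$. Choose $u\in\Z_v^\times$ with $(u,\Delta_J)_v=-1$. Conjugation by $\mathrm{diag}(u,\ldots,u,1,\ldots,1)$ preserves $\Omega_v$, $dx$, $h_x$ and $w_v$. On $C_v/G_v$ it scales the alternating form by $u$, so it replaces $b$ by $ub$. As $\Nrd(ub_j)=u^{n_j}\Nrd b_j$, it multiplies $\kappa_{v,J}$ by
\[
\prod_{j\in J}\prod_{\mathfrak p\mid v}(u,a_j^2-4q)_{\mathfrak p}^{n_j}=(u,\Delta_J)_v=-1\ .
\]
Hence $\mu_v(h,J,w)=-\mu_v(h,J,w)$.
\end{proof}

\section{Counting abelian varieties}

Let $\Sigma$ consist of $p$, $\infty$, the primes with $w_\ell\neq1$, the primes dividing $2\deg\lambda_0$, and the primes dividing the discriminant of the minimal polynomial of $\pi_{A_0}$.

\begin{lem}\label{Unramified}
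For $\ell\notin\Sigma$, the set $C_\ell\cap\Omega_\ell$ is a single $K_\ell$-conjugacy class, contained in $x_\ell(\lambda_0)$.
\end{lem}

\begin{proof}
The ring $\Z_\ell[\pi_{A_0}]$ is \'etale over $\Z_\ell$ and stable under $\dagger$. A point of $C_\ell\cap\Omega_\ell$ makes $\Z_\ell^{2g}$ a projective module over this ring, whose ranks are prescribed by $h$. The alternating form is the trace of a unimodular skew-hermitian form. Such forms are unique up to isomorphism: this holds over the residue fields, and isomorphisms lift by Hensel's lemma. One such module is $T_\ell A_0$.
\end{proof}

Every principally polarized $(A,\lambda_A)$ with $h_A=h$ is isogenous to $A_0$. Transporting $\lambda_A$ along an isogeny gives a well-defined element of $\mathcal P$. For $\lambda\in\mathcal P$, let $N_\lambda$ be the sum of $w(A,\lambda_A)/|\Aut(A,\lambda_A)|$ over those $(A,\lambda_A)$ which give $\lambda$.

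\begin{prop}\label{Mass}
We have $N_\lambda=2^s\prod_v\theta_v(x_v(\lambda))$, and the product converges.
\end{prop}

\begin{proof}
Choose representatives $x_v$ of the classes $x_v(\lambda)$, lying in $\Omega_v$ for almost all $v$. Put $O_v=O_{x_v}(w_v1_{\Omega_v})$.

Consider principally polarized abelian varieties $(A,\lambda_A)$ together with a quasi-isogeny $A\to A_0$ pulling $\lambda$ back to $\lambda_A$. They correspond to families of self-dual, Frobenius stable lattices in the $V_vA_0$, equal to $T_vA_0$ for almost all $v$. At $p$, such a lattice is automatically stable under Verschiebung, by self-duality. In other words, they are parametrized by the restricted product of the sets
\[
\{y\in G_v/K_v\mid y^{-1}x_vy\in\Omega_v\}\ .
\]
Forgetting the quasi-isogeny amounts to dividing by $I_\lambda(\Q)$, and the stabilizers are the groups $\Aut(A,\lambda_A)$. Unfolding, we find that $N_\lambda$ is $\vol(I_\lambda(\Q)\backslash I_\lambda(\mathbb A_f))$ times the orbital integral of $\prod_{v<\infty}w_v1_{\Omega_v}$, for any Haar measure on $I_\lambda(\mathbb A_f)$. The orbital integral at $\infty$ is $1/\vol(I_\lambda(\R))$. Therefore $N_\lambda$ is $\vol(I_\lambda(\Q)\backslash I_\lambda(\mathbb A))$ times the product of the orbital integrals at all places.

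We use the Tamagawa measure. The Artin $L$-function of the character group of $I_\lambda$ is $\Lambda=\prod_j\zeta_{M_j}/\zeta_{M_j^+}$. Let $\omega$ be a nonzero invariant top form on $I_\lambda$ over $\Q$. Then the Tamagawa measure is
\[
\Lambda(1)^{-1}|\omega|_\infty\prod_\ell\Lambda_\ell(1)|\omega|_\ell\ .
\]
The Tamagawa number is $1$ for a simply connected group and $2$ for a unitary group, \cite{KottwitzTamagawa}, so it is $2^s$ for $I_\lambda$. By Lemma \ref{GlobalForm}, the measures used in $O_v$ are $|c|_v^{1/2}|\omega|_v$ for a single $c\in\Q^\times$. By the product formula,
\[
N_\lambda=2^s\,\Lambda(1)\,O_\infty\prod_\ell\Lambda_\ell(1)^{-1}O_\ell\ .
\]
The Euler product of a nontrivial quadratic Hecke character converges at $1$ to its $L$-value, when the primes are taken in increasing order. So $N_\lambda=2^s\prod_vO_v$.

Finally, $\prod_v|D|_v=1$. By Lemma \ref{GlobalForm} and \eqref{WeilProduct}, we also have $\prod_v\gamma_v(Q_{x_v})=1$. In both products, almost all factors are $1$. Hence $\prod_vO_v=\prod_v\theta_v(x_v)$.
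\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm2} and \ref{Thm3}]
Consider families $(x_v)$ of classes $x_v\in C_v/G_v$. By Lemma \ref{Unramified} and Proposition \ref{Stationary}, only finitely many have $\theta_v(x_v)\neq0$ for all $v$. These agree with $(x_v(\lambda_0))$ outside $\Sigma$, so their products $\prod_v\theta_v(x_v)$ converge, as in the last proof. By Proposition \ref{Hasse}, the sum
\[
\sum_{J\subset\{1,\ldots,s\}}\prod_v\kappa_{v,J}(x_v)=\prod_{j=1}^s\Big(1+\prod_v\kappa_{v,j}(x_v)\Big)
\]
is $2^s$ if the family comes from some, necessarily unique, $\lambda\in\mathcal P$. Otherwise it is $0$. Using Proposition \ref{Mass} and \eqref{MuTheta}, we get
\[
\sum_{\lambda\in\mathcal P}N_\lambda=\sum_J\sum_{(x_v)}\prod_v\kappa_{v,J}(x_v)\theta_v(x_v)=\beta\sum_J\prod_v\mu_v(h,J,w)\ .
\]
By Lemma \ref{Vanishing}, only those $J$ for which $\Delta_J$ is a square contribute. This is Theorem \ref{Thm3}. Taking $w=1$ gives part (b) of Theorem \ref{Thm2}.
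\end{proof}

\section{Commutative endomorphism rings}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By the description of $E$ in Section 4, the assumption means that $h$ is squarefree and prime to $T^2-4q$. So $m=h$ and $d=g$.

Let $x\in X_v$ with $h_x=h$. Then $\pi_x-\bar\pi_x$ is invertible, and $S_x$ has minimal polynomial $h$. By Lemma \ref{Critical} (i), the functions $y\mapsto\tr S_y^k$ for $1\leq k\leq g$ have linearly independent differentials at $x$. Up to a factor $2$, they are the power sums of the roots of $h_y$. Hence $y\mapsto h_y$ is a submersion along the fibre over $h$. Since $\Omega_v$ is compact and open in $X_v$, the measure $\rho_v$ has a smooth density $\nu_v$ near $h$.

Over $\bar\Q$, the roots $\tilde a_i$ of $\tilde h$ are \'etale local coordinates at $h$. In these coordinates,
\[
\Phi(\tilde h)=\tfrac12\sum_ih'(a_i)(\tilde a_i-a_i)^2+\text{terms of higher order}\ .
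\]
So $h$ is a nondegenerate critical point of $\Phi$. Let $Q$ be the quadratic part of $\Phi$ at $h$, written in terms of the coefficients of $\tilde h$. It is defined over $\Q$; let $B$ be its bilinear form. The Morse lemma and \eqref{Gauss} give
\[
\mu_v(h)=\gamma_v(Q)\,|\det B|_v^{-1/2}\,\nu_v(h)\ .
\]
The factors in front of $\nu_v(h)$ are almost all $1$, and their product is $1$ by \eqref{WeilProduct}. The formula now follows from Theorem \ref{Thm2}.

If $A_0$ is simple, then $s=1$, and $\Delta_{\{1\}}$ has sign $(-1)^g$. So $h$ is not exceptional if $g$ is odd.
\end{proof}

\section{Two examples}\label{Examples}

{\bf The mass formula of Eichler and Deuring.} Let $p$ be odd, $q=p^2$, $g=1$ and $h=T-2p$. Then $s=0$, $d=3$, $D=1$ and $\Phi(T-a)=a-2p$. We compute the absolute values of the local factors.

The measure $\rho_\infty$ has density $(2\pi q)^{-1}\sqrt{4q-a^2}$. Its square root singularity at $a=2p$ gives
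\[
|\mu_\infty(h)|=2^{-5/2}\pi^{-2}p^{-3/2}\ .
\]
For $\ell\neq p$, the set $C_\ell$ consists of the scalar $x=p$. In the usual coordinates on $\mathfrak{sl}_2$, we have $Q_x=p(\xi_1^2+\xi_2\xi_3)$. Therefore
\[
|\mu_\ell(h)|=|2|_\ell^{-1/2}(1-\ell^{-2})^{-1}\ .
\]
At $p$, there is one class, and its isocrystal contains one self-dual stable lattice. The group $I_x$ is the norm one group of the quaternion division algebra over $\Q_p$, and $Q_x=-p\Nrd$. It has volume $(1+p^{-1})p^{-5/2}$, so
\[
\beta\,|\mu_p(h)|=p^{5/2}(1+p^{-1})^{-1}\ .
\]
Multiplying, Theorem \ref{Thm2} gives the classical value
\[
N(h)=\frac{p\,\zeta(2)(1-p^{-2})}{4\pi^2(1+p^{-1})}=\frac{p-1}{24}\ .
\]

{\bf An exceptional class.} Let $q=2$, and let $A_0$ be the Weil restriction of an elliptic curve over $\F_4$ with trace $3$. It is principally polarized, with Frobenius polynomial $T^4-3T^2+4$. So $h=T^2-7$, $s=1$ and $\Delta_{\{1\}}=1$.

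The ring $\Z[\pi,\bar\pi]$ is the ring of integers of $\Q(\sqrt7,i)$. It is \'etale over $\Z[\sqrt7]$, and the prime above $2$ splits in it. Hence $C_2$ is a single class. For $\ell\neq2$, a point of $C_\ell\cap\Omega_\ell$ gives a unimodular form on a free module of rank one over $\Z_\ell[\pi,\bar\pi]$. Two such forms differ by a unit of $\Z_\ell\otimes\Z[\sqrt7]$, and every such unit is a norm. So for each $v$, the set $C_v\cap\Omega_v$ lies in the class of $A_0$ with its principal polarization, which we take as $\lambda_0$.

It follows that $\mu_v(h,\{1\},1)=\mu_v(h)$ for all $v$. Theorem \ref{Thm3} and the computation of Section 6 give
\[
N(h)=2\beta\prod_v\nu_v(h)\ .
\]
As $N(h)>0$, the assumption in Theorem \ref{Thm1} that $h$ is not exceptional cannot be dropped.

\begin{thebibliography}{99}

\bibitem{AAGG}
J.~Achter, S.~A. Altu\u{g}, L.~Garcia and J.~Gordon.
Counting abelian varieties over finite fields via Frobenius densities.
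{\em Algebra Number Theory}, 17:1239--1280, 2023.

\bibitem{AG}
J.~Achter and J.~Gordon.
Elliptic curves, random matrices and orbital integrals.
{\em Pacific J. Math.}, 286:1--24, 2017. With an appendix by S.~A. Altu\u{g}.

\bibitem{AW}
J.~Achter and C.~Williams.
Local heuristics and an exact formula for abelian surfaces over finite fields.
{\em Canad. Math. Bull.}, 58:673--691, 2015.

\bibitem{CEZB}
B.~Cais, J.~Ellenberg and D.~Zureick-Brown.
Random Dieudonn\'e modules, random $p$-divisible groups, and random curves over finite fields.
{\em J. Inst. Math. Jussieu}, 12:651--676, 2013.

\bibitem{DKS}
C.~David, D.~Koukoulopoulos and E.~Smith.
Sums of Euler products and statistics of elliptic curves.
{\em Math. Ann.}, 368:685--752, 2017.

\bibitem{FLN}
E.~Frenkel, R.~Langlands and B.~C. Ng\^o.
Formule des traces et fonctorialit\'e: le d\'ebut d'un programme.
{\em Ann. Sci. Math. Qu\'ebec}, 34:199--243, 2010.

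\bibitem{Gekeler}
E.-U. Gekeler.
Frobenius distributions of elliptic curves over finite prime fields.
{\em Int. Math. Res. Not.}, (37):1999--2018, 2003.

\bibitem{GW}
J.~Gerhard and C.~Williams.
Local heuristics and an exact formula for abelian varieties of odd prime dimension over finite fields.
{\em New York J. Math.}, 25:123--144, 2019.

\bibitem{KottwitzSingular}
R.~E. Kottwitz.
Stable trace formula: elliptic singular terms.
{\em Math. Ann.}, 275:365--399, 1986.

\bibitem{KottwitzTamagawa}
R.~E. Kottwitz.
Tamagawa numbers.
{\em Ann. of Math. (2)}, 127:629--646, 1988.

\bibitem{KottwitzAnnArbor}
R.~E. Kottwitz.
Shimura varieties and $\lambda$-adic representations.
In {\em Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I}, pages 161--209. Academic Press, 1990.

\bibitem{KottwitzPoints}
R.~E. Kottwitz.
Points on some Shimura varieties over finite fields.
{\em J. Amer. Math. Soc.}, 5:373--444, 1992.

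\bibitem{Rogawski}
J.~Rogawski.
An application of the building to orbital integrals.
{\em Compositio Math.}, 42:417--423, 1981.

\bibitem{Scholze}
P.~Scholze.
The local Langlands correspondence for $\mathrm{GL}_n$ over $p$-adic fields.
{\em Invent. Math.}, 192:663--715, 2013.

\bibitem{Tate}
J.~Tate.
Endomorphisms of abelian varieties over finite fields.
{\em Invent. Math.}, 2:134--144, 1966.

\bibitem{WM}
W.~C. Waterhouse and J.~S. Milne.
Abelian varieties over finite fields.
In {\em Proc. Sympos. Pure Math., Vol.~XX}, pages 53--64. Amer. Math. Soc., 1971.

\bibitem{Weil}
A.~Weil.
Sur certains groupes d'op\'erateurs unitaires.
{\em Acta Math.}, 111:143--211, 1964.

\end{thebibliography}

\end{document}
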